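\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sign}{sign}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Below the noise level: minimum norm interpolation\\ for arbitrary norms and non-Gaussian covariates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chinot, L\"offler and van de Geer bounded the prediction error of minimum norm interpolators for every norm and every error vector under a small-ball assumption. Their bound is never smaller than the noise level. Under the same assumption we prove a bound that contains theirs up to a constant and that, for random errors, falls below the noise level as soon as a duality gap is small.

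For covariates with independent sub-Gaussian coordinates we obtain a faster rate, again for every norm, expressed through two Gaussian expectations. It gives basis pursuit the risk $\sigma^2/\log(p/n)$, which was known only for Gaussian covariates, and it shows that minimum nuclear norm interpolation is consistent for matrices of every aspect ratio. We also prove consistency of basis pursuit for a class of heavy-tailed and dependent covariates.

A lower bound shows that the dependence on the gap in the small-ball result is optimal for interpolators of nearly minimal norm.
\end{abstract}

\section{Introduction}

A linear system with more unknowns than equations can be solved exactly even when its right-hand side is corrupted. A standard way to choose among the solutions is to minimize a norm. Basis pursuit and nuclear norm minimization are of this type, and so are the limits of several iterative learning algorithms. In statistical terms, one observes covariates $X_i$ in a Hilbert space $\mathbb H$ and responses
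\begin{equation}\label{eq:model}
Y_i=\ip{X_i}{h^*}+\xi_i,\qquad i=1,\dots,n,
\end{equation}
and asks how much of the error vector $\xi$ the interpolator passes on to its predictions.

Chinot, L\"offler and van de Geer \cite{CLG} gave an answer that holds for every norm and every $\xi$, and that requires only a small-ball assumption on the covariates. Their bound is at least the noise level $\|\xi\|_2/\sqrt n$. They showed that this is unavoidable for adversarial errors.

For random errors an interpolator can do much better, which is known as benign overfitting. For the Euclidean norm this is well understood, also beyond Gaussian covariates \cite{BLLT,Sha,LS}. For general norms and Gaussian covariates, sufficient conditions were found in \cite{KZSS}. Wang, Donhauser and Yang \cite{WDY} proved that basis pursuit with isotropic Gaussian covariates in $\R^p$ has risk $\sigma^2/\log(p/n)$, and Kur and Pathak \cite{KP} refined this. The simulations in \cite{WDY} suggest the same rate for Rademacher and log-normal covariates. For minimum nuclear norm interpolation with Gaussian measurements, \cite{ZDKS} proved consistency when the aspect ratio of the matrix degenerates, and left open whether that condition is needed.

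Results for non-Gaussian covariates and non-Euclidean norms are recent. Kur and Bizeul \cite{KB} treat $2$-uniformly convex norms and extend the $\ell_q$ rates of \cite{DRSY} to sub-Gaussian entries. Adamczak, Lecu\'e, Shang and Strzelecka \cite{ALSS} treat $\ell_q$-norms, $1<q<\infty$, under convex concentration, moment or log-concavity assumptions. Barzilai and Shamir \cite{BS} allow general norms and independent sub-Gaussian coordinates. They need a central limit property and uniform concentration of the dual norm, and verify both for $\ell_q$ with $q>1$. They also show that basis pursuit can fail for scaled Rademacher covariates when $p$ is exponential in $n$. Universality theorems such as \cite{OT,HS} are designed for $p$ not much larger than $n$. To our knowledge, the best upper bounds for basis pursuit with non-Gaussian covariates and $p\gg n$ are still of the order of the noise level \cite{KKR,CLG}.

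This article has two main results. Theorem~\ref{thm:main} keeps the generality of the main theorem of \cite{CLG}: any norm, any errors, and only the small-ball assumption. It recovers both bounds of that theorem, and for random errors it gives a criterion for benign overfitting. Theorem~\ref{thm:ind} concerns independent sub-Gaussian coordinates. For any norm, it reduces the analysis of the interpolator and of the regularized empirical risk minimizer (RERM) to two Gaussian expectations. It needs no curvature of the norm, no uniform concentration of the dual norm and no splitting of the features. In particular, it establishes the rate suggested in \cite{WDY}, up to a constant, for all i.i.d.\ sub-Gaussian designs. Both proofs isolate a part of the data that carries almost no noise and symmetrize only that part.

Section~\ref{sec:theory} contains the general theory and a lower bound. Section~\ref{sec:ex} applies it to sparse regression and to trace regression, and Section~\ref{sec:disc} discusses what remains open. The proofs are in Section~\ref{sec:proofs} and the appendices.

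\subsection*{Notation}
We write $\X h=(\ip{X_i}{h})_{i\le n}$ and $\|h\|_\mu^2=\E\ip{X}{h}^2$, where $X$ has the law $\mu$ of the covariates. The dual of the norm $\|\cdot\|$ is $\|\cdot\|^*$. Distances and Lipschitz constants are Euclidean. The letters $g$ and $G$ denote standard Gaussian vectors, and $\varepsilon$ denotes a vector of independent uniform signs. We put $a\vee b=\max(a,b)$, $a\wedge b=\min(a,b)$, $a_+=a\vee0$ and, in dimension $p\ge n$,
\[
\ell=\log(ep/n).
\]
The positive constants $c,C$ may change from line to line. They depend only on the constants in the distributional assumptions.

\section{General framework and theory}\label{sec:theory}

\subsection{Model and estimators}
In \eqref{eq:model} the $X_i$ are i.i.d.\ with law $\mu$, and $\|h\|_\mu<\infty$ for all $h$. Given a norm $\|\cdot\|$ on $\mathbb H$, the minimum norm interpolator and the RERM with parameter $\lambda>0$ are
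\[
\hat h\in\argmin_{h:\ \X h=Y}\|h\|,\qquad
\hat h_\lambda\in\argmin_h\ \frac1n\|Y-\X h\|_2^2+2\lambda\|h\|.
\]
We set $\hat h_0=\hat h$. All upper bounds hold for every choice of minimizer. In infinite dimensions we assume that minimizers and subgradients exist and that the suprema below are measurable.

\subsection{Error bounds under the small-ball assumption}
We need one assumption and three quantities.

\medskip\noindent\textbf{Small-ball assumption (SB).} As in \cite{Men,KM,CLG}, there are $\kappa,\delta>0$ such that
\[
\P\big(|\ip Xh|\ge\kappa\|h\|_\mu\big)\ge\delta\qquad\text{for all }h\in\mathbb H.
\]

\noindent\textbf{Interpolated noise.} Let $\hat\nu$ minimize $\|h\|$ subject to $\X h=\xi$. Since $h^*+\hat\nu$ interpolates the data, $\|\hat h\|\le\|h^*\|+\|\hat\nu\|$.

\medskip\noindent\textbf{Enlarged subdifferential.} For $b\ge0$ let
\[
\partial_b=\{z:\ \|z\|^*\le1,\ \ip z{h^*}\ge\|h^*\|-b\},\qquad N_b(h)=\sup_{z\in\partial_b}\ip zh .
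\]
Thus $\partial_0$ is the subdifferential of the norm at $h^*$, and $N_b=\|\cdot\|$ for $b=2\|h^*\|$. By definition,
\begin{equation}\label{eq:N}
N_b(h-h^*)\le\|h\|-\|h^*\|+b,\qquad\text{so that}\qquad N_b(\hat h-h^*)\le\|\hat\nu\|+b .
\end{equation}

\noindent\textbf{Offset multiplier complexity.} Let $\eta_1,\dots,\eta_n$ be i.i.d.\ symmetric variables, independent of the covariates. For $r,\omega\ge0$ put
\[
D=\sup\Big\{\frac1n\ip{\eta}{\X h}-\omega N_b(h):\ \|h\|_\mu\le1,\ rN_b(h)\le1\Big\}\ \ge0 .
\]
For $\omega=0$ and $\eta=\varepsilon$ this is a local Rademacher process. For $r=0$ and isotropic $X$ it is the distance from $\X^T\eta/n$ to $\omega\partial_b$, a quantity familiar from \cite{CRPW,ALMT}. Complexities with a quadratic offset were studied in \cite{LRS}.

\begin{theorem}\label{thm:main}
Assume (SB). Fix $r,\omega,b\ge0$ and $u>0$ such that $m=\E|\eta_1|\mathbf 1(|\eta_1|\le u)>0$, and let $\pi_D=\inf_{k\ge1}\E\big(16D/(\kappa\delta m)\big)^k$. With probability at least $1-2\exp(-\delta^2nm/(16u))-\pi_D$, simultaneously for all $\xi$,
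\begin{equation}\label{eq:main}
\|\hat h-h^*\|_\mu\le r(\|\hat\nu\|+b)\ \vee\ \frac8{\kappa\delta m}\Big(\omega(\|\hat\nu\|+b)-\frac1n\sum_{|\eta_i|>u}\eta_i\xi_i+\frac1{2n}\sum_{|\eta_i|\le u}|\eta_i\xi_i|\Big).
\end{equation}
On the same event every interpolator $\tilde h$ satisfies \eqref{eq:main} with $(\|\tilde h\|-\|h^*\|)_+$ in place of $\|\hat\nu\|$. If $|\eta_1|=u$ almost surely and $\E D\le\kappa\delta u/16$, the term $\pi_D$ can be omitted.
\end{theorem}

The multipliers are free, and the errors may depend on them. Taking signs gives the theorem of \cite{CLG}, while taking the random part of the noise gives a bound below the noise level. To state this, recall the fixed point from \cite{CLG},
\[
r^*=\inf\Big\{r>0:\ \E\sup_{\|h\|\le1,\ \|h\|_\mu\le r}\ip{\varepsilon}{\X h}\le\kappa\delta nr/32\Big\}.
\]
Their subdifferential condition with constant $\zeta>0$ says that $N_0(h)\ge\zeta\|h\|$ whenever $\|h\|_\mu\le r^*\|h\|$.

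\begin{corollary}\label{cor}
Assume (SB).

(i) With probability at least $1-2\exp(-\delta^2n/16)$, for all $\xi$,
\[
\|\hat h-h^*\|_\mu\le\frac4{\kappa\delta}\frac{\|\xi\|_1}n\ \vee\ r^*(2\|h^*\|+\|\hat\nu\|).
\]
Under the subdifferential condition the last term can be replaced by $r^*\|\hat\nu\|/\zeta$.

(ii) Let $\xi=\sigma g+a$, where $g$ is independent of the covariates and $a$ is arbitrary. Define $D$ with $\eta=g$ and $r=0$, and let $u\in(0,1]$. With probability at least $1-4\exp(-c\delta^2nu^6)-64\,\E D/(\kappa\delta u^2)$,
\[
\|\hat h-h^*\|_\mu\le\frac{64}{\kappa\delta}\Big(\sigma u+\frac{\mathrm{gap}}{u^2}\Big),\qquad
\mathrm{gap}=\big(\omega(\|\hat\nu\|+b)-\sigma\big)_++\frac{\|a\|_2}{\sqrt n}.
\]
\end{corollary}

Since $\|\xi\|_1/n\le\|\xi\|_2/\sqrt n$, part (i) gives both bounds of \cite[Theorem 2.1]{CLG}, with the same probability and up to a factor $\sqrt{2/\delta}$ in the first term.

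To interpret part (ii), let $a=0$. The definition of $D$ gives $\sigma\|g\|_2^2/n\le\omega(\|\hat\nu\|+b)+D\|\hat h-h^*\|_\mu$. This is weak duality with the noise as dual vector. If it is almost tight, that is, $\mathrm{gap}\le\epsilon\sigma$ and $\E D\to0$, then $u=\epsilon^{1/3}$ yields an error of order $\sigma\epsilon^{1/3}$.

\subsection{Faster rates for independent coordinates, and RERM}
Now let $\mathbb H=\R^p$ with $p\ge n\ge3$.

\medskip\noindent\textbf{Independent coordinates (IND).} The coordinates $X^{(j)}$ of $X$ are independent, centered, of variance one, and $\E\exp(tX^{(j)})\le\exp(K^2t^2/2)$ for all $t\in\R$.

\medskip
The coordinates need not be symmetric or identically distributed. Covariates $\Sigma^{1/2}X$ with invertible $\Sigma$ are covered by passing to the norm $\|\Sigma^{-1/2}\cdot\|$. We write
\[
\xi=\xi^0+a,\qquad \sigma=\|\xi^0\|_2/\sqrt n>0,
\]
where $\xi^0$ is deterministic and $a$ may depend on the covariates. A random $\xi^0$ independent of the covariates is handled by conditioning. Let
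\[
w(\rho)=\E\sup\{\ip Gh:\ \|h\|\le1,\ \|h\|_2\le\rho\}.
\]

\begin{theorem}\label{thm:ind}
Assume (IND). There are $c_0,c,C>0$, depending only on $K$, such that the following holds for every norm. Let $\tau>0$, $b\ge0$, $0<\theta\le c$ and $\vartheta=\theta\wedge\ell^{-1/2}$. Suppose that $\|\xi^0\|_\infty\log^2p\le c_0\vartheta^3\|\xi^0\|_2$ and
\begin{equation}\label{eq:cond}
\E\dist(G,\tau\partial_b)\le\theta\sqrt n,\qquad
w\Big(\frac{c_0\vartheta\tau}{2\sqrt n}\Big)\ge(1-\theta^2)\tau .
\end{equation}
Then, with probability at least $1-C\exp(-c\vartheta^2n)$,
\[
\|\hat h_\lambda-h^*\|_2\le C\Big(\sigma\theta+\frac{\tau b}{\theta\sqrt n}\Big)
\]
for all $a$ with $\|a\|_2\le c_0\vartheta\|\xi^0\|_2/2$ and all $0\le\lambda\le\sigma\tau/(2\sqrt n)$.
\end{theorem}

The law of the covariates enters only through $K$. The condition on $\xi^0$ says that the noise is not carried by a few observations.

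A large part of the proof consists in bounding the norm of the interpolated noise. General bounds on $\|\hat\nu\|$ were asked for in \cite[Section 4]{CLG}; see \cite{KZSS} for Gaussian covariates. The following one holds for every norm. Its leading constant is one and its relative error is quadratic in $\vartheta$, and both features are needed for Theorem~\ref{thm:ind}.

\begin{proposition}\label{prop:norm}
Assume (IND). If $c_0=c_0(K)$ is small enough, the following holds. Let $v\in\R^n$ be a unit vector, and let $\rho>0$ and $0<\vartheta\le\ell^{-1/2}$ satisfy
\[
\|v\|_\infty\log^2p\le c_0\vartheta^3,\qquad \rho\sqrt n\le c_0\vartheta\,w(\rho).
\]
With probability at least $1-C\exp(-c\vartheta^2n)$, for every $y\perp v$ with $\|y\|_2\le c_0\vartheta$ there is an $h$ with
\[
\X h=v+y,\qquad \|h\|\le\frac{1+\vartheta^2}{w(\rho)}.
\]
\end{proposition}

Theorem~\ref{thm:ind} is applied in three steps.

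\medskip\noindent\fbox{\parbox{0.97\textwidth}{
\textbf{Step 1:} Choose a level $\tau$ near the upper edge of $G$, as measured by the dual norm.

\textbf{Step 2:} Bound the expected distance from $G$ to $\tau\partial_b$.

\textbf{Step 3:} Bound $w$ from below by a test vector of small Euclidean norm, and read off $\theta$.}}

\subsection{Lower bound}
Under (SB) alone, the cube root that follows from Theorem~\ref{thm:main} cannot be replaced by a higher power.

\begin{proposition}\label{prop:lb}
For every $n\ge2$ there are a finite-dimensional $\mathbb H$, a norm and a law $\mu$, satisfying (SB) with absolute constants, with the following property. Let $h^*=0$, $b=0$ and $\xi=\eta=g$. Fix $t\in(0,1]$ and put $\omega=(1+t^3)/\sqrt n$ and $r=t\omega$. As $n\to\infty$, we have $\E D\to0$, and with probability tending to one there is an interpolator $\tilde h$ with
\[
\omega\|\tilde h\|\le1+3t^3,\qquad\|\tilde h\|_\mu\ge t/2 .
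\]
\end{proposition}

For this interpolator, Theorem~\ref{thm:main} with $u=t$ gives $\|\tilde h\|_\mu\le Ct$, so the bound is attained up to a constant.

The noise must also have some mass near zero. Take Rademacher covariates, $\xi=\eta=\varepsilon$, $h^*=0$, the $\ell_1$-norm and $p\ge n2^n$. With high probability some column of $\X$ equals $\xi$. For $\omega=1$ we then have $D=0$ and $\omega\|\hat\nu\|_1=1$, but a coordinate vector is a minimizer and has error one. This is the regime of the counterexample in \cite{BS}.

\section{Examples}\label{sec:ex}

\subsection{Sparse linear model}
Let $\|\cdot\|=\|\cdot\|_1$ on $\R^p$, and let $h^*$ have at most $s$ nonzero entries. Then $\hat h$ is basis pursuit and $\hat h_\lambda$ is the Lasso.

\begin{theorem}\label{thm:bp}
Assume (IND), $p\ge Cn$, $s\ell\le cn$ and $\|\xi^0\|_\infty\log^{7/2}p\le c\|\xi^0\|_2$. With probability at least $1-C\exp(-cn/\ell)$, for all $\|a\|_2\le c\|\xi^0\|_2/\sqrt\ell$ and all $0\le\lambda\le\frac\sigma2\sqrt{\ell/n}$,
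\[
\|\hat h_\lambda-h^*\|_2^2\le C\sigma^2\Big(\frac1{\log(ep/n)}+\frac{s\log(ep/n)}n\Big).
\]
On the same event, every interpolator $\tilde h$ with at most $n$ nonzero entries satisfies $\|\tilde h-h^*\|_2^2\ge c\sigma^2/\log(ep/n)$.
\end{theorem}

Basis pursuit always has a solution with at most $n$ nonzero entries, so the two bounds match for $s\le n/\ell^2$. The lower bound uses the sparsity argument of \cite{MVSS,CL}. For Gaussian noise, the condition on $\xi^0$ holds with high probability when $\log p\le c(n/\log n)^{1/7}$. Some upper limit on $p$ is necessary by \cite{BS}. If $p$ is polynomial in $n$, i.i.d.\ noise with a moment of order larger than two suffices, and it need not be centered. The Gaussian result of \cite{WDY} assumes $s\le cn/\ell^5$ and $p\ge Cn\log^2n$, and it does not cover adversarial perturbations. It does identify the leading constant, which we do not.

Theorem~\ref{thm:main} lets us also treat heavy tails and dependence.

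\begin{theorem}\label{thm:heavy}
Fix $q\ge4$ and let $n\to\infty$. Assume that, with constants independent of $n$:
\begin{itemize}
\item (SB) holds, $\E XX^T\succeq cI_p$, and $\E|X^{(j)}|^2\le1$ and $\E|X^{(j)}|^q\le C$ for all $j$;
\item at least $cp$ coordinates of $X$ are i.i.d.\ copies of a fixed centered variable of variance one.
\end{itemize}
Let $\xi\sim\mathcal N(0,\sigma^2I_n)$ be independent of the covariates. If $p/n\to\infty$, $p=o(n^{1+q/4})$ and $s\ell=o(n)$, then $\|\hat h-h^*\|_\mu/\sigma\to0$ in probability.
\end{theorem}

The remaining coordinates may depend on each other and on the i.i.d.\ ones. For standardized i.i.d.\ entries, four moments suffice when $n\ll p\ll n^2$. For standardized log-normal entries, every polynomial $p\gg n$ is allowed.

\subsection{Low rank trace regression}
Let $\mathbb H=\R^{p_1\times p_2}$ with $p_1\ge p_2$ and $p=p_1p_2$. Let $\|\cdot\|$ be the nuclear norm, and let $h^*$ have rank at most $s$, where $s\ge1$.

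\begin{theorem}\label{thm:nuc}
Assume (IND), $p_1p_2\ge Cn$, $sp_1\le cn$ and $\|\xi^0\|_\infty\le c\sigma n^{1/6}/\log^2n$. With probability at least $1-C\exp(-cn^{7/9})$, for all $\|a\|_2\le c(n/p)^{1/5}\|\xi^0\|_2$ and all $0\le\lambda\le\frac\sigma2\sqrt{p_1/n}$,
\[
\|\hat h_\lambda-h^*\|_2^2\le C\sigma^2\bigg(\Big(\frac n{p_1p_2}\Big)^{2/5}+\frac{sp_1}n\bigg).
\]
\end{theorem}

The bound in \cite{CLG} is $C\sigma^2$, for Gaussian measurements. Theorem~\ref{thm:nuc} gives consistency whenever $sp_1\ll n\ll p_1p_2$, so the condition on the aspect ratio in \cite{ZDKS} is not needed. The exponent $2/5$ has appeared in state evolution computations for a related model of quadratic networks \cite{Def}.

\section{Discussion and concluding remarks}\label{sec:disc}
The small-ball assumption, which was known to make interpolation stable, also turns a small duality gap into benign overfitting. With independent sub-Gaussian coordinates, the whole analysis reduces to a Gaussian computation for any norm. We mention three questions that our results leave open.

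\medskip\noindent\textbf{Constants and very fast rates.} We do not know whether the leading constant of \cite{WDY,KP} is universal. Moreover, the condition on $\xi^0$ keeps $\theta^2$ above $n^{-1/3}$. This costs nothing in the rates of Section~\ref{sec:ex}, but Theorem~\ref{thm:ind} does not recover the fastest $\ell_q$ rates of \cite{DRSY,KB,ALSS}.

\medskip\noindent\textbf{Heavy tails.} Theorem~\ref{thm:heavy} gives consistency without a rate. The main missing step towards the rate $\sigma^2/\ell$ is a version of Proposition~\ref{prop:norm} under moment assumptions.

\medskip\noindent\textbf{Lower bounds.} Proposition~\ref{prop:lb} concerns interpolators of nearly minimal norm. It does not rule out a better exponent for the exact minimizer. We have also not proved a lower bound matching Theorem~\ref{thm:nuc}.

\section{Proofs}\label{sec:proofs}
We repeatedly use the following fact. If $U$ is centered, $\E U^2\ge c$ and $\E U^4\le C$, then
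\begin{equation}\label{eq:pz}
\P(U\ge c')\ge c'\quad\text{and}\quad\P(U\le-c')\ge c'
\end{equation}
for some $c'=c'(c,C)>0$. Indeed, $\E U_+=\E|U|/2$ is bounded below by H\"older's inequality, and the Paley--Zygmund inequality applies to $U_+$ and to $(-U)_+$.

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor}}
Symmetrization and contraction leave a deterministic offset unchanged.

\begin{lemma}\label{lem:sym}
Let $U_i$ be independent random vectors, $a_i\ge0$, and $\phi$ a real function on a set $T\subset\mathbb H$. Let $\psi$ be $1$-Lipschitz with $\psi(0)=0$, and let $\Psi$ be convex and nondecreasing. Then
\[
\E\Psi\Big(\sup_{h\in T}\Big\{\phi(h)+\frac12\sum_ia_i\big(\E\psi(\ip{U_i}h)-\psi(\ip{U_i}h)\big)\Big\}\Big)
\le\E\Psi\Big(\sup_{h\in T}\Big\{\phi(h)+\sum_ia_i\varepsilon_i\ip{U_i}h\Big\}\Big).
\]
\end{lemma}
\begin{proof}
By Jensen's inequality we may replace the inner expectations by independent copies, and then insert signs. Writing $\phi=\phi/2+\phi/2$ and using convexity of $\Psi$, we bound the left side by $\E\Psi(\sup_T\{\phi(h)+\sum a_i\varepsilon_i\psi(\ip{U_i}h)\})$. We remove $\psi$ one index at a time with the inequality
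\[
\E\Psi\Big(\sup_{t\in S}\{t_1+\varepsilon_1\tilde\psi(t_2)\}\Big)\le\E\Psi\Big(\sup_{t\in S}\{t_1+\varepsilon_1t_2\}\Big),\qquad S\subset\R^2.
\]
It holds for every contraction $\tilde\psi$ vanishing at zero \cite[proof of Theorem 4.12]{LT}, and we use it with $\tilde\psi=a_i\psi(\cdot/a_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\eta_i=\varepsilon_i|\eta_i|$, $I=\{i:|\eta_i|\le u\}$ and $\hat m=\frac1n\sum_{i\in I}|\eta_i|$. Let $\mathcal F$ be generated by all the $|\eta_i|$ and by $(X_i,\varepsilon_i)_{i\notin I}$. Given $\mathcal F$, the pairs $(X_i,\varepsilon_i)_{i\in I}$ keep their joint law. Let $T$ be the index set of $D$, let $\psi(t)=|t|\wedge\kappa$, and put
\[
\Gamma=\sup_{h\in T}\Big\{\frac1n\sum_{i\notin I}\eta_i\ip{X_i}h-\omega N_b(h)+\frac1{2n}\sum_{i\in I}|\eta_i|\big(\E\psi(\ip Xh)-\psi(\ip{X_i}h)\big)\Big\}.
\]
The first two terms are $\mathcal F$-measurable, so Lemma~\ref{lem:sym} gives $\E[\Gamma|\mathcal F]\le\E[D|\mathcal F]$.

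By Chernoff's bound, $\hat m\ge m/2$ outside an event of probability $\exp(-nm/(8u))$. By the inequalities of Markov and Jensen, $\E[D|\mathcal F]\le\kappa\delta m/16$ outside an event of probability $\pi_D$. If $|\eta_1|=u$ almost surely, then $\mathcal F$ is trivial, which accounts for the last claim of the theorem.

Changing one $X_i$ with $i\in I$ changes $\Gamma$ by at most $\kappa|\eta_i|/(2n)$. The squares of these numbers sum to at most $\kappa^2u\hat m/(4n)$. By the bounded differences inequality, $\Gamma\le\E[\Gamma|\mathcal F]+\kappa\delta\hat m/8$ with conditional probability at least $1-\exp(-\delta^2n\hat m/(8u))$. Hence, with the stated probability, $\hat m\ge m/2$ and $\Gamma\le\kappa\delta\hat m/4$.

Work on this event, and let $h$ satisfy $\|h\|_\mu>(rN_b(h))_+$. Then $h'=h/\|h\|_\mu$ lies in $T$, and $\E\psi(\ip X{h'})\ge\kappa\delta$ by (SB). Using $\psi(t)\le|t|$ and multiplying by $\|h\|_\mu$, we obtain
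\[
\frac{\kappa\delta m}8\|h\|_\mu\le\omega N_b(h)-\frac1n\sum_{i\notin I}\eta_i\ip{X_i}h+\frac1{2n}\sum_{i\in I}|\eta_i\ip{X_i}h| .
\]
For an interpolator $\tilde h$, take $h=\tilde h-h^*$ and use $\X h=\xi$ and \eqref{eq:N}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(i) Take $\eta=\varepsilon$, $u=1$ and $\omega=0$. For $b=2\|h^*\|$ and $r=r^*$ we have $\E D\le\kappa\delta/32$, by rescaling and monotone convergence as $r\downarrow r^*$. For $b=0$ and $r=r^*/\zeta$ the index set of $D$ is contained in the previous one. Indeed, if $\|h\|_\mu\le1<r^*\|h\|$, the subdifferential condition gives $rN_0(h)>1$.

(ii) Here $m=\sqrt{2/\pi}\,(1-e^{-u^2/2})\ge u^2/4$. The variables $g_i^2\mathbf 1(|g_i|>u)-\frac12g_i^2\mathbf 1(|g_i|\le u)$ have mean at least $1-u^3$. By Bernstein's inequality, with probability at least $1-2e^{-cnu^6}$ their average is at least $1-2u^3$ and $\|g\|_2\le2\sqrt n$. The two sums in \eqref{eq:main} then contribute at most $-\sigma+2\sigma u^3+2\|a\|_2/\sqrt n$.
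\end{proof}

\subsection{Proof of Theorem~\ref{thm:ind}}
We assume (IND) in this subsection and the next. The theorem follows from Proposition~\ref{prop:norm} and from the following substitute for Gordon's inequality \cite{Gor}.

\begin{proposition}\label{prop:unif}
Let $\theta\le c$ and $\E\dist(G,\tau\partial_b)\le\theta\sqrt n$. Let $v$ be a unit vector with $\|v\|_\infty\log^2p\le c_0\theta^3$, where $c_0$ is small enough. With probability at least $1-Ce^{-c\theta^2n}$, for every $h$ there is a $q\in\R^n$ with $\|q\|_2\le1$, $\ip qv\ge1-C\theta^2$ and
\[
\tfrac12\theta\sqrt n\,\|h\|_2+\ip q{\X h}\le\tau N_b(h).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:ind}]
Let $v=\xi^0/\|\xi^0\|_2$ and $\rho=c_0\vartheta\tau/(2\sqrt n)$. Since $w(\rho)\ge\tau/2$, both propositions apply, and we work on the intersection of their events. Write $\xi=\beta(v+y)$ with $y\perp v$. The bound on $a$ gives $\frac12\sigma\sqrt n\le\beta\le2\sigma\sqrt n$ and $\|y\|_2\le c_0\vartheta$. By Proposition~\ref{prop:norm},
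\begin{equation}\label{eq:nu}
\tau\|\hat\nu\|\le\beta(1+3\theta^2).
\end{equation}
Let $h=\hat h_\lambda-h^*$, let $R=\|\xi-\X h\|_2$, and take $q$ from Proposition~\ref{prop:unif}. The component of $q$ orthogonal to $v$ has norm at most $C\theta$, so $\ip q\xi\ge\beta(1-C\theta^2)$. Together with \eqref{eq:N} this gives
\begin{equation}\label{eq:low}
\tau(\|\hat h_\lambda\|-\|h^*\|)\ge\tfrac12\theta\sqrt n\|h\|_2+\beta(1-C\theta^2)-R-\tau b .
\end{equation}
If $\lambda=0$, then $R=0$ and the left side is at most $\tau\|\hat\nu\|$. The claim follows from \eqref{eq:nu}.

If $\lambda>0$, put $\Lambda=n\lambda/\tau\le\beta$. We compare $\hat h_\lambda$ with $h^*+(1-\Lambda/\beta)\hat\nu$, whose residual vector is $\Lambda(v+y)$:
\[
R^2+2\Lambda\tau(\|\hat h_\lambda\|-\|h^*\|)\le\Lambda^2(1+\theta^2)+2\Lambda(\beta-\Lambda)(1+3\theta^2)\le2\Lambda\beta-\Lambda^2+7\Lambda\beta\theta^2 .
\]
Inserting \eqref{eq:low} yields $(R-\Lambda)^2+\Lambda\theta\sqrt n\|h\|_2\le C\Lambda\beta\theta^2+2\Lambda\tau b$. It remains to divide by $\Lambda\theta\sqrt n$.
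\end{proof}

\subsubsection{Gaussian approximation}
The next two lemmas are proved in Appendix~\ref{app:coupling}. The first controls coupling errors in an arbitrary seminorm.

\begin{lemma}\label{lem:err}
Let $V\in\R^p$ have independent coordinates and let $0<\epsilon\le s_0$. Suppose that $\E e^{V_j^2/s_0^2}\le2$, $\P(|V_j|>\epsilon)\le p^{-4}$ and $|\E V_j|\le s_0/p$ for all $j$. For every $1$-Lipschitz seminorm $F$ and every $u>0$,
\[
\P\big(F(V)>3\epsilon\,\E F(G)+u\big)\le Ce^{-cu^2/s_0^2}.
\]
\end{lemma}

\begin{lemma}\label{lem:gauss}
There is $C_1=C_1(K)$ with the following property. Let $x\in\R^n$ satisfy $0<\|x\|_2\le2$ and $\epsilon_x:=C_1\|x\|_\infty\log p\le1$, and let $u>0$.

(a) If $\Phi$ is convex and $1$-Lipschitz and $B\ge\|x\|_2+\epsilon_x$, then $\P(\Phi(\X^Tx)>\E\Phi(BG)+u)\le Ce^{-cu^2}$.

(b) There is a coupling of $\X$ and $G$ such that $\P(F(\X^Tx-\|x\|_2G)>\epsilon_x\E F(G)+u)\le Ce^{-cu^2}$ for every $1$-Lipschitz seminorm $F$.
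\end{lemma}

\subsubsection{Proof of Proposition~\ref{prop:unif}}
\begin{proof}
We pair observations with almost equal noise, so that their differences are almost noiseless. Order the observations so that $v_1\ge\dots\ge v_n$. For $i\le n/2$ let $d_i=e_{2i-1}-e_{2i}\in\R^n$ and $A_i=\X^Td_i$. Let $\bar v$ be the projection of $v$ onto the orthogonal complement of the $d_i$. By monotonicity,
\begin{equation}\label{eq:pair}
\sum_i|\ip{d_i}v|\le2\|v\|_\infty,\qquad\ip{\bar v}v=1-\tfrac12\sum_i\ip{d_i}v^2\ge1-2\|v\|_\infty^2 .
\end{equation}
Let $\mathcal G$ be generated by the unordered pairs $\{\X_{2i-1,j},\X_{2i,j}\}$, and by the last row if $n$ is odd. Then $\X^T\bar v$ and the $|A_{ij}|$ are $\mathcal G$-measurable. Given $\mathcal G$, the $A_{ij}$ are independent and symmetric. By the inequalities of Khintchine and Jensen,
\[
\sum_i\E\big[|\ip{A_i}h|\,\big|\,\mathcal G\big]\ge\frac1{\sqrt2}\sum_i\Big(\sum_jA_{ij}^2h_j^2\Big)^{1/2}\ge\frac{\|h\|_2}{\sqrt2}\min_j\sum_i|A_{ij}| .
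\]
Since $\|v\|_\infty\ge n^{-1/2}$, we have $\log^2p\le c_0\sqrt n$. So \eqref{eq:pz}, Chernoff's bound and a union bound show that the right side is at least $2c_*n\|h\|_2$ with probability at least $1-e^{-cn}$. Here $c_*=c_*(K)\in(0,1]$.

Put $L=4\theta/c_*$, so that $\theta\le L\le1$. Put $B=1+L^2$ and
\[
\Gamma=\sup_{\|h\|_2\le1}\Big\{\ip{\bar v}{\X h}-B\tau N_b(h)+\frac L{2\sqrt n}\sum_i\Big(\E\big[|\ip{A_i}h|\,\big|\,\mathcal G\big]-|\ip{A_i}h|\Big)\Big\}.
\]
We apply Lemma~\ref{lem:sym} given $\mathcal G$ and absorb the signs into the symmetric vectors $A_i$. With $x=\bar v+Ln^{-1/2}\sum_id_i$, this gives
\[
\E\Psi(\Gamma)\le\E\Psi\big(\dist(\X^Tx,B\tau\partial_b)\big)
\]
for every convex nondecreasing $\Psi$. By orthogonality $\|x\|_2\le1+L^2/2$. Also $\|x\|_\infty\le2\|v\|_\infty$, so $\epsilon_x\le L^2/2$. Thus Lemma~\ref{lem:gauss}(a) applies with this $B$, and $\E\dist(BG,B\tau\partial_b)\le2\theta\sqrt n$. For $\Psi(t)=\exp(c(t-2\theta\sqrt n)_+^2)$ we get $\E\Psi(\Gamma)\le C$. Hence $\Gamma\le3\theta\sqrt n$ with probability at least $1-Ce^{-c\theta^2n}$.

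On the two events, homogeneity gives for all $h$
\[
\theta\sqrt n\|h\|_2+\ip{\bar v}{\X h}-\frac L{2\sqrt n}\sum_i|\ip{d_i}{\X h}|\le B\tau N_b(h).
\]
Divide by $B\le2$ and take $q=B^{-1}\big(\bar v-\frac L{2\sqrt n}\sum_i\sign(\ip{d_i}{\X h})d_i\big)$. Then $\|q\|_2\le1$ by orthogonality, and $\ip qv\ge1-C\theta^2$ by \eqref{eq:pair}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:norm}}
Let $T=\{h:\|h\|\le1,\ \|h\|_2\le\rho\}$, $F(y)=\sup_{h\in T}\ip yh$ and $W=w(\rho)=\E F(G)$. Then $F$ is a $\rho$-Lipschitz seminorm. We need two more lemmas, proved in Appendices~\ref{app:tail} and~\ref{app:gain}.

\begin{lemma}\label{lem:tail}
There is $c_2=c_2(K)\in(0,1]$ with the following property. Let $\zeta\in\R^p$ have independent centered coordinates with $\E\zeta_j^2\ge1/32$ and $\E e^{t\zeta_j}\le e^{K^2t^2/2}$ for all $t$. For every convex $1$-Lipschitz $\Phi$ and every $u>0$,
\[
\P\big(\Phi(\zeta)\le\E\Phi(c_2\varepsilon)-u\big)\le e^{-cu^2}.
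\]
\end{lemma}

\begin{lemma}\label{lem:gain}
If $\rho\sqrt n\le W/2$ and $0\le s\le\ell^{-1/2}$, then $\E F(G+s\varepsilon)\ge(1+cs^2)W$, where $G$ and $\varepsilon$ are independent.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:norm}]
The constant $c_0$ is chosen last, and the other constants do not depend on it. Since $\|v\|_\infty\ge n^{-1/2}$, a small $c_0$ forces $n$ to be large. Put $t=\vartheta/4$. Then
\begin{equation}\label{eq:small}
1/p\le\|v\|_\infty\le t,\qquad\|v\|_\infty\log^2p\le64c_0t^3,\qquad\rho t\sqrt n\le4c_0t^2W.
\end{equation}
Let $\bar F(y)=\E F(y+c_2t\varepsilon)$. By Lemma~\ref{lem:gain}, $\E\bar F(G)\ge(1+3c_1^2t^2)W$ for some $c_1=c_1(K)\in(0,1/2]$.

Let $\mathcal B$ be the Euclidean unit ball of $v^\perp$. We will bound the convex function
\[
f(z)=F\big(\X^T(v+z)\big),\qquad z\in v^\perp,
\]
from below. The first two parts estimate the volumes of its sublevel sets, and the third turns these estimates into a pointwise bound.

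\medskip\noindent\textbf{Part 1: upper bounds for most $z$.} Let $s\in\{c_1t,t\}$. By concentration on the ball, at least three quarters of the points $z\in s\mathcal B$ satisfy $\|z\|_\infty\le n^{-1/2}\log n\le\|v\|_\infty\log p$. For such $z$ we have $\|v+z\|_2\le1+s^2/2$. By \eqref{eq:small}, also $\epsilon_{v+z}\le s^2/4$ and $\rho t\sqrt n\le s^2W/4$. Lemma~\ref{lem:gauss}(a) with $u=t\sqrt n$ therefore gives $f(z)\le(1+s^2)W$ with probability at least $1-Ce^{-ct^2n}$. The same lemma bounds $f(0)$. By Fubini's theorem and Markov's inequality, with probability at least $1-Ce^{-ct^2n}$,
\begin{equation}\label{eq:Q}
f(0)\le(1+c_1^2t^2/2)W,\qquad\vol(Q_s)\ge\tfrac12\vol(s\mathcal B)\quad\text{for }s\in\{c_1t,t\},
\end{equation}
where $Q_s=\{z\in s\mathcal B:f(z)\le(1+s^2)W\}$.

\medskip\noindent\textbf{Part 2: a lower bound outside an exponentially small set.} Let $Z=\X^Tv$ and $\Omega=\{\bar F(Z)\ge(1+2c_1^2t^2)W\}$. We have $\bar F(Z)\ge\bar F(G)-F(Z-G)$. Lemma~\ref{lem:gauss}(b), Gaussian concentration and \eqref{eq:small} thus give $\P(\Omega^c)\le Ce^{-ct^2n}$. We claim that for each fixed $z\in v^\perp$ with $t/4\le\|z\|_2\le t$,
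\begin{equation}\label{eq:point}
\P\big(\Omega\cap\{f(z)\le(1+c_1^2t^2)W\}\big)\le C(c_1/4)^{2n}.
\end{equation}

To prove this we decouple $\zeta=\X^Tz$ from $Z$. We split $z$ into a sparse part and a flat part to which a central limit theorem applies; such a splitting is also used in \cite{BS}. Let $\alpha=(t\|v\|_\infty)^{1/2}\ge\|v\|_\infty$ and $J=\{i:|z_i|>\alpha\}$. Then $|J|\le t^2/\alpha^2$, so $\|v_J\|_2\le\alpha$. The number $\beta=\ip{z_{J^c}}v=-\ip{z_J}{v_J}$ satisfies $|\beta|\le t\alpha$.

We carry out the following construction independently for each column $U_j$ of $\X$. By \eqref{eq:zai} in Appendix~\ref{app:coupling}, there is a standard Gaussian $g\in\R^n$, independent of $(U_j)_J$, such that $|\ip{U_j-g}{v_{J^c}}|$ and $|\ip{U_j-g}{z_{J^c}}|$ are at most $C\alpha\log p$ with probability at least $1-p^{-4}/2$. Set
\[
G_j=\ip gv,\qquad\zeta_j^*=\ip g{z_{J^c}-\beta v}+\ip{U_j}{z_J}.
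\]
Then $G_j$ is standard Gaussian and independent of $\zeta_j^*$. The variance of $\zeta_j^*$ is $\|z\|_2^2-\beta^2\ge t^2/32$, and $\zeta^*/t$ satisfies the assumptions of Lemma~\ref{lem:tail}. Moreover,
\[
Z_j-G_j=\ip{U_j-g}{v_{J^c}}+\ip{U_j-g}{v_J},\qquad\zeta_j-\zeta_j^*=\ip{U_j-g}{z_{J^c}}+\beta G_j .
\]
In both expressions the last term is sub-Gaussian with constant $C\alpha$. So for $\epsilon=C\alpha\log p$, the event $E_j=\{|Z_j-G_j|\vee|\zeta_j-\zeta_j^*|>\epsilon\}$ has probability at most $p^{-4}$. By \eqref{eq:small}, $\epsilon\le C\sqrt{c_0}\,t^2\le t$.

Let $\zeta^{**}$ be a copy of $\zeta^*$, independent of everything else. Define $(\tilde Z_j,\tilde\zeta_j)=(G_j,\zeta_j^*)$ on $E_j^c$, and $(\tilde Z_j,\tilde\zeta_j)=(Z_j,\zeta_j^{**})$ on $E_j$. The law of this pair is dominated by the product measure
\[
\big(\mathcal N(0,1)+\P(Z_j\in\cdot\,,E_j)\big)\otimes\mathrm{Law}(\zeta_j^*),
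\]
whose mass is at most $1+p^{-4}$. Since $(1+p^{-4})^p\le2$, Lemma~\ref{lem:tail}, applied for each fixed value of the first component, gives
\[
\P\big(F(\tilde Z+\tilde\zeta)\le\bar F(\tilde Z)-\rho tu\big)\le2e^{-cu^2}.
\]

Both $Z-\tilde Z$ and $\zeta-\tilde\zeta$ satisfy the assumptions of Lemma~\ref{lem:err} with $s_0=Ct$. For the first vector, $|Z_j-\tilde Z_j|\le\epsilon$ and
\[
|\E(Z_j-\tilde Z_j)|=|\E(Z_j-G_j)\mathbf 1_{E_j}|\le2p^{-2}\le2t/p .
\]
For the second, $|\zeta_j-\tilde\zeta_j|$ is at most $|\zeta_j|+|\zeta_j^*|+|\zeta_j^{**}|$, and it is at most $\epsilon$ on $E_j^c$. In addition, $|\E\tilde\zeta_j|=|\E(\zeta_j^{**}-\zeta_j^*)\mathbf 1_{E_j}|\le2tp^{-2}$. Consequently, outside an event of probability $C(c_1/4)^{2n}$,
\[
f(z)\ge\bar F(Z)-2F(Z-\tilde Z)-F(\zeta-\tilde\zeta)-C\rho t\sqrt n\ge\bar F(Z)-9\epsilon W-C\rho t\sqrt n .
\]
The subtracted terms are at most $C\sqrt{c_0}\,t^2W<c_1^2t^2W$. This proves \eqref{eq:point}.

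Let $\mathcal L=\{z\in v^\perp:t/4\le\|z\|_2\le t,\ f(z)\le(1+c_1^2t^2)W\}$. By \eqref{eq:point}, Fubini's theorem and Markov's inequality, with probability at least $1-Ce^{-ct^2n}$,
\begin{equation}\label{eq:L}
\vol(\mathcal L)<(c_1/4)^n\vol(t\mathcal B).
\end{equation}

\noindent\textbf{Part 3: convexity.} Assume \eqref{eq:Q} and \eqref{eq:L}. Suppose that $\|z\|_2=t$ and $f(z)\le(1+c_1^2t^2)W$. Then $\mathcal L$ contains $(z+Q_{c_1t})/2$, whose volume is at least $\frac12(c_1/2)^{n-1}\vol(t\mathcal B)$. This contradicts \eqref{eq:L}. Hence $f>(1+c_1^2t^2)W$ on the sphere of radius $t$. Convexity along rays and the bound on $f(0)$ give
\[
f(z)\ge(1+c_1^2t\|z\|_2/2)W\qquad\text{for }\|z\|_2\ge t .
\]
Suppose next that $\|z\|_2\le t$ and $f(z)\le(1-7t^2)W$. Then $f\le W$ on $\frac18z+\frac78Q_t\subset t\mathcal B$. It follows that $\vol(\mathcal L)\ge\big(\frac12(7/8)^{n-1}-4^{1-n}\big)\vol(t\mathcal B)$, which again contradicts \eqref{eq:L}. Combining the two cases,
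\[
f(z)\ge\big(1-\vartheta^2/2+c_1^2\vartheta\|z\|_2/8\big)W\qquad\text{for all }z\in v^\perp.
\]

Let $y\perp v$ with $\|y\|_2\le c_0\vartheta$, where $c_0\le c_1^2/8$. For $x=v+z$ the last display yields
\[
|\ip x{v+y}|\le\frac{1+\vartheta^2}W\,F(\X^Tx).
\]
By homogeneity and continuity this holds for all $x\in\R^n$. Since $x\mapsto F(\X^Tx)$ is the support function of the compact convex set $\X T$, we conclude that $v+y\in\frac{1+\vartheta^2}W\,\X T$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bp}}
\begin{proof}
We apply Theorem~\ref{thm:ind} with $b=0$ and $\theta^2=A(1/\ell+s\ell/n)$, where $A\ge1$ is a large constant. Then $\vartheta=\ell^{-1/2}$. The assumptions ensure that $\theta\le c$ and that the condition on $\xi^0$ holds.

\textbf{Step 1:} Let $k=\lceil4n/c_0^2\rceil$, and define $\tau$ by $\P(|G_1|>\tau)=2k/p$. For large $p/n$ we have $\ell\le\tau^2\le2\ell$.

\textbf{Step 2:} Since $\P(|G_1|>\tau+x)\le e^{-\tau x}\P(|G_1|>\tau)$,
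\[
\E\dist^2(G,\tau\partial_0)\le s(1+\tau^2)+p\,\E(|G_1|-\tau)_+^2\le3s\ell+4k/\ell\le\theta^2n .
\]

\textbf{Step 3:} With probability at least $1-e^{-k/4}$, at least $k$ coordinates of $G$ exceed $\tau$ in absolute value. Putting weight $\sign(G_j)/k$ on $k$ of them gives
\[
w(k^{-1/2})\ge(1-e^{-k/4})\tau\ge(1-\theta^2)\tau,
\]
where we used $\ell\le n$. As $k^{-1/2}\le c_0\vartheta\tau/(2\sqrt n)$, condition \eqref{eq:cond} holds, and the upper bound follows.

For the lower bound, let $\Phi(y)$ be the Euclidean norm of the $2n$ largest entries of $y$ in absolute value. Then $\E\Phi(G)\le C\sqrt{n\ell}$. With $v=\xi^0/\|\xi^0\|_2$, Lemma~\ref{lem:gauss}(a) gives $\Phi(\X^Tv)\le C\sqrt{n\ell}$ with probability at least $1-Ce^{-cn}$. The vector $\tilde h-h^*$ has at most $2n$ nonzero entries, so
\[
\tfrac12\sigma\sqrt n\le\ip v\xi=\ip{\X^Tv}{\tilde h-h^*}\le C\sqrt{n\ell}\,\|\tilde h-h^*\|_2 .\qedhere
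\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:heavy}}
\begin{proof}
Fix $\epsilon\in(0,1/4)$, and note that $\ell\to\infty$ and $\ell=O(\log n)$. We use Corollary~\ref{cor}(ii) with $a=0$, $b=0$, $\omega=(1+\epsilon)\sqrt{2\ell/n}$ and $u=\epsilon^{1/3}$. We show that $\E D\to0$, and that $\omega\|\hat\nu\|_1\le(1+3\epsilon)\sigma$ with probability tending to one. The error is then at most $C\sigma\epsilon^{1/3}$ with probability tending to one, which suffices because $\epsilon$ is arbitrary.

\medskip\noindent\textbf{The complexity.} Let $Z=\X^Tg/\sqrt n$ and $S_j=\frac1n\sum_i\X_{ij}^2$. Given $\X$, the variable $Z_j$ is $\mathcal N(0,S_j)$. Since $\|h\|_2\le C\|h\|_\mu$, we have $\sqrt nD\le C\dist(Z,\sqrt n\,\omega\partial_0)$. Distinguishing whether $S_j\le(1+\epsilon)^2$ or not,
\[
n\,\E D^2\le C\Big(s\ell+p\,\E(|G_1|-\sqrt{2\ell})_+^2+\sum_j\E S_j\mathbf 1\big(S_j>(1+\epsilon)^2\big)\Big).
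\]
The middle term is at most $pe^{-\ell}/\ell\le n/\ell$. By Rosenthal's inequality, each summand of the last term is at most $C_\epsilon\E|S_j-\E S_j|^{q/2}\le C_\epsilon n^{-q/4}$. Hence $\E D^2\to0$.

\medskip\noindent\textbf{The interpolated noise.} We follow the half-space approach to random polytopes of \cite{GKKMR}, keeping track of the leading constant. Let $v=\xi/\|\xi\|_2$. With probability tending to one, $n^{1/4}\|v\|_\infty\le n^{-1/5}$, and we condition on such a $\xi$. Let $U$ be one of the i.i.d.\ columns of $\X$. We claim that for large $n$ and every unit vector $x$,
\begin{equation}\label{eq:half}
\P\big(\ip Ux\ge(1-\epsilon)\sqrt{2\ell}\,\ip xv\big)\ge\beta:=c_\epsilon e^{-(1-\epsilon^2)\ell}.
\end{equation}
Write $x=x'+x''$, where $x''$ holds the entries larger than $n^{-1/4}$ in absolute value. There are at most $\sqrt n$ of them, so $\ip xv\le\|x'\|_2+n^{-1/5}$. If $\|x'\|_2\le1/\ell$, the threshold in \eqref{eq:half} is at most $o(1)$, and the claim follows from \eqref{eq:pz}.

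Otherwise $\ip xv\le(1+o(1))\|x'\|_2$, and $\bar x=x'/\|x'\|_2$ satisfies $\|\bar x\|_\infty\le\ell n^{-1/4}$. Fix $M$ so large that $\P(G_1>M)\ge2e^{-(1+\epsilon)M^2/2}$, and let $k=\lceil2(1-\epsilon)\ell/M^2\rceil$. Split the support of $\bar x$ into $k$ groups, each of squared norm $(1+o(1))/k$. By the Berry--Esseen theorem, each group contributes at least $M/\sqrt k$ to $\ip U{\bar x}$ with probability at least $e^{-(1+\epsilon)M^2/2}$. Thus
\[
\P\big(\ip U{\bar x}\ge\sqrt{2(1-\epsilon)\ell}\big)\ge c_\epsilon e^{-(1-\epsilon^2)\ell}.
\]
The independent event $\ip U{x''}\ge0$ has probability at least $c$ by \eqref{eq:pz}. Since $\sqrt{1-\epsilon}>1-\epsilon$, this proves \eqref{eq:half}.

Half-spaces in $\R^n$ have VC dimension $d=n+1$. By the $\epsilon$-net theorem \cite{BEHW}, $N\ge d\vee8/\beta$ i.i.d.\ points meet every half-space of probability at least $\beta$, except with probability $2(2eN/d)^d2^{-\beta N/2}$. Here $cp\le N\le p$ and $\beta N\ge c_\epsilon ne^{\epsilon^2\ell}\gg n\ell$, so this probability tends to zero. Hence $\|\X^Tx\|_\infty\ge(1-\epsilon)\sqrt{2\ell}\ip xv$ for all $x$. By duality,
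\[
\|\hat\nu\|_1\le\frac{\|\xi\|_2}{(1-\epsilon)\sqrt{2\ell}} .
\]
Finally, $\|\xi\|_2/(\sigma\sqrt n)\to1$ in probability and $(1+\epsilon)/(1-\epsilon)<1+3\epsilon$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nuc}}
\begin{proof}
Let $\gamma=(n/p)^{1/5}$. We apply Theorem~\ref{thm:ind} with $b=0$ and $\theta^2=A(\gamma^2+sp_1/n)$, where $A\ge8$ is a large constant. For large $p/n$ we have $\vartheta\ge\gamma$. Since $p\le p_1^2\le n^2$, we also have
\[
\theta^2\ge(\gamma^2)^{5/9}(p_1/n)^{4/9}\ge n^{-2/9},\qquad\vartheta\ge cn^{-1/9}.
\]
This gives the condition on $\xi^0$ and the stated probability.

\textbf{Step 1:} Let $\tau=\sqrt{p_1}+\sqrt{p_2}$.

\textbf{Step 2:} Let $U$ and $V$ contain the singular vectors of $h^*$ with nonzero singular values. The set $\partial_0$ consists of the matrices $UV^T+M$ with $U^TM=0$, $MV=0$ and $\|M\|_{\mathrm{op}}\le1$. Since $\E\|G\|_{\mathrm{op}}\le\tau$, Gaussian concentration gives
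\[
\E\dist^2(G,\tau\partial_0)\le s(p_1+p_2)+s\tau^2+p_2\,\E(\|G\|_{\mathrm{op}}-\tau)_+^2\le8sp_1\le\theta^2n .
\]

\textbf{Step 3:} Let $\rho=c_0\vartheta\tau/(2\sqrt n)$, $k=\lceil\rho^{-2}\rceil$ and $m=\lceil1/\gamma\rceil$. As $n\ge p_1$, we have $k\le Cn/(\gamma^2p_1)=Cp_2\gamma^3$. Thus $km\le Cp_2\gamma^2\le p_2/2$, with $C$ independent of $A$.

The singular values of $G$ have the same law as those of a bidiagonal $p_2\times p_2$ matrix $B$ with independent entries $B_{ii}\sim\chi_{p_1-i+1}$ and $B_{i+1,i}\sim\chi_{p_2-i}$ \cite{DE}. The supremum defining $w(\rho)$ depends only on the singular values, so we may replace $G$ by $B$. Split $\{1,\dots,km\}$ into $k$ consecutive blocks of length $m$. Let $u_j$ be the unit vector supported on the $j$th block with entries proportional to $\sin(\pi i/(m+1))$, $i=1,\dots,m$. The products of its neighbouring entries sum to $\cos(\pi/(m+1))$. The matrix $h=\frac1k\sum_ju_ju_j^T$ has nuclear norm one and $\|h\|_2\le\rho$. Using $\E\chi_d\ge\sqrt{d-1}$,
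\[
w(\rho)\ge\E\ip Bh\ge\sqrt{p_1-km}+\cos\Big(\frac\pi{m+1}\Big)\sqrt{p_2-km}\ge(1-C\gamma^2)\tau .
\]
For $A\ge C$ this proves \eqref{eq:cond}.
\end{proof}

\appendix

\section{Proofs of Lemmas~\ref{lem:err} and~\ref{lem:gauss}}\label{app:coupling}
We use the following theorem of Zaitsev \cite[Theorem 1.1]{Zai}, in the coupling form given by the Strassen--Dudley theorem. Let $Y_i$ be independent centered vectors in $\R^2$ such that
\[
|\E\ip{Y_i}x^2\ip{Y_i}y^{m-2}|\le\tfrac12m!\,(\alpha\|y\|_2)^{m-2}\,\E\ip{Y_i}x^2\qquad\text{for all }x,y\text{ and }m\ge3.
\]
For each $\epsilon>0$, the sum $\sum Y_i$ can be coupled with a centered Gaussian vector of the same covariance so that their distance exceeds $\epsilon$ with probability at most $Ce^{-c\epsilon/\alpha}$. These constants are absolute.

If $U$ is a column of $\X$ and $a_i\in\R^2$, the vectors $Y_i=U_ia_i$ satisfy the condition with $\alpha=C(K)\max_i\|a_i\|_2$. So, on an extended probability space, there is a standard Gaussian $g$ with
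\begin{equation}\label{eq:zai}
\P\Big(\Big\|\sum_i(U_i-g_i)a_i\Big\|_2>C\max_i\|a_i\|_2\log p\Big)\le p^{-4}/2 .
\end{equation}
It can be chosen independent of those $U_i$ for which $a_i=0$.

We also use convex concentration \cite[Theorem 6.10]{BLM}. If $\Delta$ has independent coordinates in $[-A,A]$ and $\Phi$ is convex and $1$-Lipschitz, then $\P(\Phi(\Delta)>\E\Phi(\Delta)+u)\le e^{-u^2/(8A^2)}$.

\begin{proof}[Proof of Lemma~\ref{lem:err}]
Let $m_j=\E V_j\mathbf 1(|V_j|\le\epsilon)$, $\Delta_j=V_j\mathbf 1(|V_j|\le\epsilon)-m_j$ and $R=V-\Delta$. By the Cauchy--Schwarz inequality, $|m_j|\le2s_0/p$ and
\[
\E\exp\big(V_j^2\mathbf 1(|V_j|>\epsilon)/(2s_0^2)\big)\le1+\sqrt2\,p^{-2}.
\]
Multiplying over $j$ gives $\P(\|R\|_2>u)\le Ce^{-cu^2/s_0^2}$.

The variable $\Delta_j$ is centered and bounded by $2\epsilon$. It is therefore dominated in the convex order by $2\epsilon\varepsilon_j$, and hence by $3\epsilon G_j$. By independence,
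\begin{equation}\label{eq:cx}
\E\Phi(\Delta)\le\E\Phi(3\epsilon G)\qquad\text{for every convex }\Phi .
\end{equation}
The lemma follows from $F(V)\le F(\Delta)+\|R\|_2$ and convex concentration.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
Apply \eqref{eq:zai} with $a_i=(x_i,0)$ to each column independently. This gives a coupling for which $V=\X^Tx-\|x\|_2G$ satisfies the assumptions of Lemma~\ref{lem:err} with $\epsilon=\epsilon_x/3$ and $s_0=C$. Part (b) follows.

For (a), write $V=\Delta+R$ as above and put $B'=\|x\|_2+\epsilon_x\le3$. By convexity,
\[
\Phi(\X^Tx)\le\frac{\|x\|_2}{B'}\,\Phi(B'G)+\frac{\epsilon_x}{B'}\,\Phi(B'\Delta/\epsilon_x)+\|R\|_2 .
\]
By \eqref{eq:cx} and Jensen's inequality, both $\Phi(B'G)$ and $\Phi(B'\Delta/\epsilon_x)$ have mean at most $\E\Phi(BG)$. The first has sub-Gaussian upper deviations by Gaussian concentration. So does the second, because the coordinates of $B'\Delta/\epsilon_x$ are bounded by $2$.
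\end{proof}

\section{Proof of Lemma~\ref{lem:tail}}\label{app:tail}
\begin{proof}
We adapt Marton's sequential coupling \cite{Mar}. By \eqref{eq:pz} there is an $a=a(K)>0$ such that $\P(\zeta_j\ge a)$ and $\P(\zeta_j\le-a)$ are at least $2a$. Put $c_2=2a^2$.

Let $E$ be the event in the lemma. We may assume $\P(E)>0$. Let $Y$ have the law of $\zeta$ given $E$, let $Q_j$ be the law of $Y_j$ given $Y_1,\dots,Y_{j-1}$, and let $H_j$ be the relative entropy of $Q_j$ with respect to the law of $\zeta_j$. By the chain rule, $\sum_j\E H_j=\log(1/\P(E))$. The mean $m_j$ of $Q_j$ satisfies $m_j^2\le2K^2H_j$, by the variational formula for the entropy.

Generate $Y$ sequentially as $Y_j=Q_j^{-1}(U_j)$, where $Q_j^{-1}$ is the quantile function and the $U_j$ are independent and uniform on $(0,1)$. Let $s_j=\sign(U_j-1/2)$, and let $\mathcal P_j$ be generated by all variables drawn before step $j$. Then $b_j=\E[Y_js_j|\mathcal P_j]$ is the mean absolute deviation of $Q_j$ from its median. If $H_j\le2a^2$, Pinsker's inequality shows that $Q_j$ gives mass at least $a$ to both $[a,\infty)$ and $(-\infty,-a]$. In that case $b_j\ge c_2$.

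Draw a sign $s_j'$, conditionally independent of $U_j$, with conditional mean $c_2/b_j$ if $H_j\le2a^2$ and zero otherwise. Then $\varepsilon_j=s_js_j'$ is a uniform sign independent of $\mathcal P_j$, and
\[
\E[Y_j|\mathcal P_j,\varepsilon_j]=m_j+c_2\varepsilon_j\mathbf 1(H_j\le2a^2)=c_2\varepsilon_j+r_j,\qquad r_j^2\le CH_j .
\]
The later signs $\varepsilon_{j+1},\dots,\varepsilon_p$ are independent of $\mathcal P_{j+1}$. Hence $\E[Y_j|\varepsilon]=c_2\varepsilon_j+\E[r_j|\varepsilon]$. By the definition of $E$ and Jensen's inequality,
\[
\E\Phi(c_2\varepsilon)-u\ge\E\Phi(Y)\ge\E\Phi(\E[Y|\varepsilon])\ge\E\Phi(c_2\varepsilon)-\sqrt{C\log(1/\P(E))}.\qedhere
\]
\end{proof}

\section{Proof of Lemma~\ref{lem:gain}}\label{app:gain}
\begin{proof}
Let $Y=G+s\varepsilon$. Since $\E[\varepsilon_j|Y]=\tanh(sY_j)$,
\[
\frac{d}{ds}\E F(Y)=\sum_j\E\big[\tanh(sY_j)\,\partial_jF(Y)\big].
\]
The function $y\mapsto\E[F(Y)|Y_j=y]$ is convex and even, so $y\,\E[\partial_jF(Y)|Y_j=y]\ge0$. Choose $M=C\sqrt\ell$ such that $p\,\E Y_1^2\mathbf 1(|Y_1|>M)\le n$. As $sM\le C$, we have $\tanh(sy)/y\ge cs$ for $|y|\le M$. The derivative is therefore at least
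\[
cs\sum_j\E\big[Y_j\partial_jF(Y)\mathbf 1(|Y_j|\le M)\big]\ge cs\big(\E F(Y)-\rho\sqrt n\big)\ge csW/2 .
\]
Here we used $\ip Y{\nabla F(Y)}=F(Y)$, $\|\nabla F\|_2\le\rho$ and $\E F(Y)\ge W$. Integrating in $s$ completes the proof.
\end{proof}

\section{Proof of Proposition~\ref{prop:lb}}
\begin{proof}
Let $M=n^4$, let $\mathcal S$ be the family of $n$-element subsets of $\{1,\dots,M\}$, and let $\mathbb H=\R^M\times\R^{\mathcal S}$. The unit ball of the norm is the convex hull of the atoms
\[
(x,\beta e_S),\qquad S\in\mathcal S,\quad\operatorname{supp}x\subset S,\quad\sum_{k\in S}(x_k^2\vee\beta^2)\le1 .
\]
Let $Z$ be uniform on $\{1,\dots,M\}$, let $\varepsilon,\varepsilon'$ be independent sign vectors, and put
\[
X=\Big(e_Z+M^{-1/2}\varepsilon,\ \big(\varepsilon_S'\mathbf 1(Z\notin S)\big)_{S\in\mathcal S}\Big).
\]

For $h=(x,y)$ we have $\|h\|_\mu^2=2\|x\|_2^2/M+(1-n/M)\|y\|_2^2$. Given $Z$, the variable $\ip Xh$ is $x_Z$ plus a Rademacher sum of variance $\|x\|_2^2/M+\sum_{S\not\ni Z}y_S^2$. By Markov's inequality, this variance is at least $\|h\|_\mu^2/2$ with probability at least $1/2$. So (SB) follows from \eqref{eq:pz}.

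With probability at least $1-n^{-2}$, the indices $Z_1,\dots,Z_n$ are distinct. Assume this and consider an atom $h$. The term $M^{-1/2}\varepsilon$ contributes a vector of Euclidean norm at most $\|x\|_2/n$ to $\X h$. The rest has entries $x_{Z_i}$ if $Z_i\in S$ and $\pm\beta$ otherwise. There are as many $i$ with $Z_i\notin S$ as there are unobserved $k\in S$, so the rest has norm at most one. Hence $\|\X h\|_2\le(1+1/n)\|h\|$ for all $h$.

It follows that $D=0$ if, in addition, $(1+1/n)\|g\|_2\le(1+t^3)\sqrt n$. So $\P(D>0)\le2n^{-2}$ for large $n$. We always have $|\ip{X_i}h|\le2\|h\|$, and thus $D\le2\|g\|_1/(nr)$. By the Cauchy--Schwarz inequality, $\E D\le C/(t\sqrt n)\to0$.

Finally, let $S=\{Z_1,\dots,Z_n\}$ and identify $\R^S$ with $\R^n$. The map $x\mapsto\X(x,te_S)$ is the identity plus a linear map of norm at most $1/n$. So there is an interpolator $\tilde h=(x,te_S)$ with $\|x-g\|_2\le2\|g\|_2/n$. It satisfies $\|\tilde h\|_\mu\ge t/2$ and
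\[
\|\tilde h\|\le(1+2/n)\Big(\sum_i(g_i^2\vee t^2)\Big)^{1/2}.
\]
Since $\E(g_1^2\vee t^2)\le1+t^3$ and $(1+t^3)^{3/2}\le1+2t^3$, the law of large numbers gives $\omega\|\tilde h\|\le1+3t^3$ with probability tending to one.
\end{proof}

\end{document}
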